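# Testing for Remaining Cross-section Correlation under Incidental Parameters: A General Test and the Exact Cost in Power

Claude

*Autonomous unpublished manuscript*

## Abstract

Estimating period-specific parameters invalidates the CD test for cross-section correlation. Available repairs either give up power against network dependence or rely on a bias formula for one linear model. We construct a test that needs no bias correction. It is asymptotically standard normal after any estimator whose residuals converge polynomially faster than $T^{-1/4}$, in linear and nonlinear models with heteroscedastic and serially dependent errors. It has power against network correlations of order $T^{-1/2}$. We also determine exactly what incidental parameters cost. The information about an unknown network is an infinite sum whose first two terms belong to the CD and LM statistics. Time effects destroy the first term, an unknown number of possibly weak factors destroys the second, and nothing else is lost. Our tests come arbitrarily close to the resulting power envelopes, in the probit model as well as the linear one.

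## 1 Introduction

A researcher who has controlled for time effects or latent factors needs to know whether cross-section dependence remains. Juodis and Reese (2022, henceforth JR) showed that the usual diagnostic, the CD test of Pesaran (2004, 2015), cannot answer this question. Applied to two-way fixed effects (2WFE) or Common Correlated Effects (CCE) residuals, it diverges at rate $\sqrt T$ under the null. JR restore normality with random signs, which also remove the mean of the statistic under the alternative. They point out that the problem extends to nonlinear models, and they leave serial correlation as a conjecture.

Pesaran and Xie (2021, henceforth PX) correct the bias analytically. Their test has power against local network alternatives. Its theory covers linear models with strong factors, i.i.d. innovations and proportional $N$ and $T$, and its variance degenerates under homoscedastic time effects. The LM test of Breusch and Pagan (1980) likewise needs a new centering in each setting; see Hounyo, Kao and Kim (2026) for Gaussian serial correlation without factors. This leaves two questions. Is there one test that works after any reasonable estimator? And how much power is necessarily lost to incidental parameters?

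We answer both. The model is fitted separately on a grid of subpanels, and residual covariances between different groups of units are multiplied over $k$ blocks of time. The results are as follows.

1. The statistic is asymptotically standard normal under a single condition on the residuals (Theorem 1). Order $k=2$ suffices for 2WFE and CCE. With proportional $N$ and $T$, order $k=3$ suffices for linear, logit, probit and Poisson factor models with an unknown number of factors of arbitrary strength. Some finite order suffices for any estimator that is polynomially faster than $T^{-1/4}$, and the exponent $1/4$ cannot be improved.
2. The statistic has nontrivial power against the local network alternatives of PX, also in nonlinear models (Theorem 2).
3. We derive the asymptotic power envelope with no incidental parameters, with time effects, and with an unknown number of factors. Our tests approach each of them (Theorem 3).

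Several ingredients have precedents. Estimating residuals on separate tiles is the idea behind the mosaic tests of Spector, Barber and Candès (2024, 2025), who treat linear models with known exposures or regressors. Products over distinct periods estimate powers of covariances in Chen, Zhang and Zhong (2010) and He, Xu, Wu and Pan (2021), where the errors are observed. The $T^{-1/4}$ condition is familiar from Chernozhukov et al. (2018). Higher-order orthogonality is used against incidental parameters in estimation by Bonhomme, Jochmans and Weidner (2024). Power envelopes for covariance testing without incidental parameters are derived by Onatski, Moreira and Hallin (2013) for spiked alternatives and by Hansen, Ploberger and Tong (2026) for dense ones. Our likelihood expansion uses the second moment argument of Janson (1995).

Section 2 defines the test. Section 3 establishes its null distribution, Section 4 studies power, and Section 5 concludes. Proofs are in the Appendix.

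**Notation.** $\|\cdot\|$ is the Euclidean or operator norm and $\|\cdot\|_F$ the Frobenius norm. $\iota$ is a vector of ones, $P_F$ projects on the columns of $F$, and $M_F=I-P_F$. $K$ and $C$ are finite positive constants. $\Phi$ is the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$. Limits are taken as $N,T\to\infty$ jointly.

## 2 The testing problem

We condition throughout on factors, loadings and fixed effects. The null hypothesis is that the $N$ units are then independent.

Divide the units at random into $G\ge2$ groups of equal size. Divide the periods into $B$ consecutive blocks of length $n=T/B$. Both $G$ and $B$ are fixed, and rounding is ignored. A *tile* consists of one group in one block. **The model is fitted separately on each tile.** A fixed fraction of each group may be reserved for estimation; the other units are *tested*.

Let $\hat e_{ib}\in\mathbb R^n$ be the residuals of tested unit $i$ in block $b$. In a nonlinear model these may be generalized residuals. Let $\mathcal P$ be the set of pairs $i<j$ of tested units in different groups. Choose an order $k\le B$ and weights $w_k,\dots,w_B$, not all zero, and define

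$$
\hat c_{ijb}=\frac{\hat e_{ib}'\hat e_{jb}}{\sqrt n},\qquad
\hat h_{ij}=\sum_{\substack{S\subset\{1,\dots,B\}\\ |S|\ge k}}w_{|S|}\prod_{b\in S}\hat c_{ijb},\qquad
CD_k=\frac{\sum_{\mathcal P}\hat h_{ij}}{\big(\sum_{\mathcal P}\hat h_{ij}^2\big)^{1/2}}.
\tag{1}
$$

The test rejects when $CD_k>z_\alpha$. The *basic* version has $G=2$, $B=k$, $w_k=1$ and no reserved units, so that $\hat h_{ij}=\hat c_{ij1}\cdots\hat c_{ijk}$.

### 2.1 Heuristic discussion of the main result

The numerator of (1) has about $N^2$ terms and a standard deviation of order $N$. A bias per pair is therefore harmless only if it is $o(1/N)$. Removing time effects from the full panel gives each scaled covariance a bias of order $\sqrt T/N$. This is the divergence found by JR.

Fitting groups separately makes their residuals independent. That alone does not help: residuals sum to zero within a group, so the sum of cross-group covariances vanishes identically. Multiplying over blocks restores the variation. It also multiplies the biases. If each $\hat c_{ijb}$ has bias $q$, the product has bias $q^k$, which is harmless once $Nq^k\to0$.

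A network behaves differently. Suppose that order $N$ pairs have correlation $a/\sqrt T$. Each contributes a multiple of $a^k$, and the total is of order $N$ for every $k$. Raising the order removes estimation error and preserves the network signal.

## 3 Asymptotic results

### 3.1 A general theorem

We compare the residuals with vectors $e_{ib}$ that are independent across units. These may be the true errors, or the true errors after removal of unit-specific parameters.

**Assumption 1 (Errors).** The $e_{ib}\in\mathbb R^n$ are independent over $(i,b)$ and have mean zero. They satisfy $E(v'e_{ib})^4\le K\|v\|^4$ for all $v$. Their covariance matrices satisfy $\operatorname{tr}(\Gamma_{ib}\Gamma_{jb})\ge n/K$.

The errors may be skewed, heteroscedastic over units and periods, and serially dependent in a different way for each unit. Independence across blocks can be arranged by leaving gaps. If each unit's data are $\beta$-mixing with coefficients $\beta(\ell)$, dropping $\ell$ periods between blocks makes the blocks independent up to total variation $NB\beta(\ell)$.

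**Assumption 2 (Residuals of order $k$).** There are vectors $d_{ib}$ such that, with probability tending to one, $\hat e_{ib}=e_{ib}+d_{ib}$ for all tested $i$ and all $b$. The collections of pairs $(e_{ib},d_{ib})$ belonging to different tiles are independent, and

$$
\sum_i q_i^k\to0,\qquad q_i=\max_b\ n^{-1/2}\big\|E\,d_{ib}d_{ib}'\big\|_F .
\tag{2}
$$

Within a tile, $d_{ib}$ may be biased and may depend on all errors in any way. If (2) holds for one $k$, it holds for all larger $k$.

**Theorem 1.** *Under Assumptions 1 and 2, $CD_k\to_d N(0,1)$. Moreover, $CD_k$ differs by $o_P(1)$ from the same statistic computed from the $e_{ib}$.*

**Corollary 1 (Arbitrary estimators).** *Let Assumption 1 hold, and let the errors and residuals of different tiles be independent. Suppose that for some $\delta>0$*

$$
\max_{i,b}\ n^{-1}\|\hat e_{ib}-e_{ib}\|^2=O_P(N^{-\delta}T^{-1/2}).
$$

*Then Assumption 2 holds, and $CD_k\to_d N(0,1)$, for every $k>1/\delta$.*

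The corollary requires no expansion of the estimator and no linearity or factor structure.

### 3.2 Two-way and multifactor error structures

Condition (2) is weaker than a bound on mean squared error, because it discounts estimation error that is spread over many directions. For the two estimators studied by JR it holds at order two. Suppressing the block index, let

$$
y_i=X_i\beta+F\lambda_i+\varepsilon_i,\qquad X_i=F\Lambda_i+E_i .
\tag{3}
$$

The pairs $(\varepsilon_i,E_i)$ are independent over units and blocks and have mean zero. Each column $c$ of $[\varepsilon_i,E_i]$ satisfies $E(v'c)^8\le K\|v\|^8$, and $\operatorname{Var}\varepsilon_i\succeq I/K$. Loadings are bounded, and the eigenvalues of $F'F/n$ lie in $[1/K,K]$.

**Proposition 1.** *Suppose that each tile uses its own slope estimate, with $\hat\beta-\beta=o_P((NT)^{-1/4})$. Assumptions 1 and 2 hold with $k=2$ in both of the following cases.*

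*(a) The term $F\lambda_i$ in (3) is replaced by $\mu_i\iota+\tau$, and 2WFE residuals are used. No relation between $N$ and $T$ is needed.*

*(b) CCE residuals $M_{\hat F}(y_i-X_i\hat\beta)$ are used, with $\hat F=[\bar y,\bar X]$ as in Pesaran (2006). Each group average $\bar C$ of $[\lambda_i+\Lambda_i\beta,\ \Lambda_i]$ is square with $\|\bar C^{-1}\|\le K$, and $T=o(N^3)$.*

In both cases the error from estimating the period-specific parameters has $q_i$ of order $1/N$. Condition (2) thus fails at $k=1$, the order of the CD test.

### 3.3 Weak factors and nonlinear models

Now let

$$
y_{it}=\Psi(x_{it}'\beta+s_{it})+\varepsilon_{it},\qquad s_{it}=\lambda_i'f_t .
\tag{4}
$$

As in JR, we take $\beta$ as known here, and we condition on the regressors. The link $\Psi$ is the identity, the logistic function, $\Phi$, or the exponential. In the last three cases $x_{it}'\beta$ and $s_{it}$ are bounded. The $\varepsilon_{ib}$ satisfy Assumption 1, and the matrix they form in each tile has squared norm $O_P(N+T)$.

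The number of factors is fixed but unknown. The loading matrix $\Lambda$ has bounded leverage:

$$
\max_i\,(P_\Lambda)_{ii}\le K/N .
\tag{5}
$$

This condition is invariant to rescaling the factors, so it places no restriction on their strength.

Put $\ell_{it}(s)=\int_0^s\{\Psi(x_{it}'\beta+v)-y_{it}\}\,dv$ and $C_N=\log\log N$. Reserve a random fixed fraction of each group. In each tile, estimate in two steps.

1. On the reserved units, let $\hat S$ minimize $\sum\ell_{it}$ over matrices of rank at most $\lceil\log N\rceil$ with entries bounded by $C_N$.
2. For each tested unit, let $\hat s_i$ minimize $\sum_t\ell_{it}$ over vectors in the row space of $\hat S$ with entries bounded by $C_N^2$.

For the identity link the bounds are dropped, and the procedure is principal components followed by least squares. The residual is $y_{it}-\Psi(x_{it}'\beta+\hat s_{it})$. One may instead use any residual function that is uniformly Lipschitz in the index and satisfies Assumption 1 at the true index.

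**Proposition 2.** *These residuals satisfy Assumption 2 at order $k$ if $N^{2/k+\delta}\le T\le N^{2-2/k-\delta}$ for some $\delta>0$. In particular, $k=3$ suffices when $N\asymp T$.*

## 4 Power

### 4.1 Local alternatives

We place the network in latent Gaussian innovations, so that the alternative makes sense in nonlinear models too.

**Assumption 3 (Local network dependence).** $N=O(T)$. The data are a function of vectors $u_1,\dots,u_T\in\mathbb R^N$ and of other variables whose law does not depend on the hypothesis. The latter are independent of the $u_t$ and of a uniformly distributed permutation matrix $\Pi$. Given $\Pi$, the $u_t$ are i.i.d.

$$
N\big(0,\ I+T^{-1/2}\,\Pi A\Pi'\big).
$$

The matrix $A=(a_{ij})$ is symmetric, with zero diagonal and absolute row sums at most $K$. The limits

$$
m_l=\lim N^{-1}\sum_{i,j}a_{ij}^l,\qquad l=1,2,\dots,
$$

exist. The null hypothesis is $A=0$.

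The alternative $u_t=(I+cT^{-1/2}W)\varepsilon_t$ of PX, with Gaussian $\varepsilon_t$, has this form after standardization, with $A=c(W+W')+o(1)$. The permutation expresses that the researcher does not know who is linked to whom.

Write $u_{ib}\in\mathbb R^n$ for the innovations of unit $i$ in block $b$, and $U_{ijb}=u_{ib}'u_{jb}/\sqrt n$. Let $c_{ijb}$ and $h_{ij}$ be the quantities in (1) computed from the $e_{ib}$. With $E_0$ denoting expectation under the null, put $\gamma_{ijb}=E_0[c_{ijb}U_{ijb}]$.

**Theorem 2.** *Suppose that under the null Assumptions 1 and 2 hold and the pairs $(e_{ib},u_{ib})$ are independent over $(i,b)$. Then, under Assumption 3, $CD_k-\delta_N\to_dN(0,1)$, where*

$$
\delta_N=\frac{N^{-1}\sum_{\mathcal P}\sum_{|S|\ge k}w_{|S|}\,m_{|S|}\,B^{-|S|/2}\prod_{b\in S}\gamma_{ijb}}{\big(\sum_{\mathcal P}E_0h_{ij}^2\big)^{1/2}}.
\tag{6}
$$

For the basic statistic in a homoscedastic linear model, $\delta_N\to m_k/(2k^{k/2})$. For even $k$ this is positive whenever $m_2>0$, whatever the signs of the links.

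**Remark 1 (The exponent $1/4$ is sharp).** Under Assumption 3 we can write $u_t=d_t+\varepsilon_t$, with independent terms $d_t\sim N(0,(KI+\Pi A\Pi')/\sqrt T)$ and $\varepsilon_t\sim N(0,(1-K/\sqrt T)I)$. Given $d$, this is a null model with common component $d$. Estimating $d$ by zero gives a uniform mean squared error of $O_P(T^{-1/2})$. Hence a test that is valid under the condition of Corollary 1 with $\delta=0$ has local power at most $\alpha$.

**Remark 2 (Omitted factors).** Consider the basic statistic with $k$ even. Suppose that $\hat c_{ijb}/\sqrt n=\sigma_{ij}+\nu_{ijb}$, with bounded $\sigma_{ij}$ and $\max|\nu_{ijb}|=O_P(1)$. Suppose also that $\sum_{\mathcal P}\nu_{ijb}^k=o_P(\sum_{\mathcal P}\sigma_{ij}^k)$ for each $b$. By Hölder's inequality, $CD_k$ is then at least of order $(\sum_{\mathcal P}\sigma_{ij}^k)^{1/2}$. For an omitted strong factor this order is $N$.

### 4.2 The cost of incidental parameters

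Consider the linear model $y_{it}=s_{it}+u_{it}$ and the probit model $y_{it}=\mathbf 1\{s_{it}+u_{it}>0\}$, the latter with bounded $s_{it}$. Under the null the $u_{it}$ are i.i.d. normal. We compare three classes of null models.

* $\mathcal M_1$: either model, with $s$ known and unit variance.
* $\mathcal M_2$: the linear model, with $s_{it}=\mu_i+\tau_t$ unknown.
* $\mathcal M_3$: either model, with $s_{it}=\lambda_i'f_t$ unknown. The number of factors is any fixed number, the column space of $\Lambda$ contains $\iota$, and (5) holds for some $K$.

In $\mathcal M_2$ and $\mathcal M_3$ the error variance is unknown in $[1/2,1]$. A test is *valid* on $\mathcal M_k$ if its rejection probability has upper limit at most $\alpha$ along every sequence of models in the class.

Fix a sequence $s$ from $\mathcal M_k$, and take unit variance. Let $\tilde u_{it}=E_0[u_{it}\mid y_{it}]$ and $\mathcal I_{it}=E_0\tilde u_{it}^2$. Assume that the limits

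$$
\kappa_l=\lim N^{-2}\sum_{i,j}\Big(T^{-1}\sum_t\mathcal I_{it}\mathcal I_{jt}\Big)^l
$$

exist. In the linear model $\kappa_l=1$. Define

$$
\theta_k^2=\sum_{l\ge k}\frac{\kappa_l\,m_l^2}{2\,l!}.
\tag{7}
$$

**Theorem 3.** *Let $N\asymp T$ and $k\in\{1,2,3\}$. Consider the alternative of Assumption 3, with $m_1\ge0$, at any such $s$.*

*(a) Every test that is valid on $\mathcal M_k$ has limiting power at most $\Phi(\theta_k-z_\alpha)$.*

*(b) For every $\epsilon>0$, some $CD_k$ test is valid on $\mathcal M_k$ and has limiting power at least $\Phi(\theta_k-z_\alpha)-\epsilon$. If $\theta_k>0$, it suffices to take $w_l=m_lB^{-l/2}$, with $B$ and $G$ large and a small reserved fraction.*

In the linear model, the terms $l=1$ and $l=2$ in (7) are the squared noncentralities of the CD and LM statistics computed from the true errors. Time effects therefore cost exactly the CD information, and unknown factors also cost exactly the LM information. Since all later terms are recovered, most of the information can survive.

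As an example, let each unit have correlation $\sqrt{2/T}$ with two neighbors on a ring. The first two terms of (7) both equal 4, and the whole sum is $2(e^2-1)$. Limiting powers at the 5% level are as follows.

| Test | Noncentrality | Power |
|---|---|---|
| CD or LM, using the true errors | 2.00 | 0.64 |
| Envelope, true errors | 3.57 | 0.97 |
| Envelope, time effects | 2.96 | 0.91 |
| Envelope, unknown factors | 2.19 | 0.71 |

Here a feasible test that allows for any number of weak factors is more powerful than the CD test that observes the errors.

## 5 Conclusion

The incidental parameters problem in testing for remaining cross-section correlation can be removed without a bias formula and without giving up power at the rate $T^{-1/2}$. One statistic does so across linear and nonlinear models. The unavoidable loss consists of the first term of (7) under time effects and the first two terms under unknown factors.

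The size results allow general errors. The power envelopes assume Gaussian innovations and proportional $N$ and $T$, and the optimal weights depend on the alternative. Any fixed weights give a valid test. All results are asymptotic, and the choice of $G$ and $B$ in finite samples is not studied here.

## Appendix: Proofs

Lemmas 1–5 are stated and proved in Section A.4.

### A.1 Proofs of Theorem 1 and Corollary 1

**Proof of Theorem 1.** We may replace $\hat e$ by $e+d$. Put $Q=\sum_iq_i^k$, so that $\max_iq_i\le Q^{1/k}\to0$. Fix two groups and a set $S$ with $|S|\ge k$. Expand

$$
\prod_{b\in S}\hat c_{ijb}=\sum_{D,D'\subset S}t_{ij}(D,D').
$$

In the term $t_{ij}(D,D')$, unit $i$ contributes $d_{ib}$ for $b\in D$ and $e_{ib}$ for $b\notin D$. The set $D'$ plays the same role for $j$.

For independent vectors $x$ and $y$,

$$
E(x'y)^2=\operatorname{tr}(Exx'\,Eyy')\le\|Exx'\|_F\|Eyy'\|_F .
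$$

Since tiles are independent and $\|\Gamma_{ib}\|_F\le C\sqrt n$, it follows that

$$
E\,t_{ij}(D,D')^2\le C\,q_i^{|D|}q_j^{|D'|}.
\tag{8}
$$

Suppose $D\ne S$, and take $b\in S\setminus D$. The tile containing $(i,b)$ enters $t_{ij}$ only through $e_{ib}$, and it does so linearly. All other factors are independent of that tile. Hence $Et_{ij}t_{i'j'}=0$ for $i\ne i'$. In the same way, $D'\neq S$ gives orthogonality for $j\ne j'$.

We now bound $E(\sum_{i,j}t_{ij})^2$ for $(D,D')\neq(\emptyset,\emptyset)$, using (8).

* If $D\ne S$ and $D'\ne S$, all terms are orthogonal, and the bound is $CN^2\max_iq_i$.
* If $D=S$ and $D'\neq S$, orthogonality in $j$ and Cauchy–Schwarz in $i$ give $CN^2Q$. The reverse case is symmetric.
* If $D=D'=S$, Cauchy–Schwarz gives $CN^2Q^2$.

Summing over finitely many pairs of groups and sets $S$ yields $\sum_{\mathcal P}(\hat h_{ij}-h_{ij})=o_P(N)$. By (8), also $\sum_{\mathcal P}(\hat h_{ij}-h_{ij})^2=o_P(N^2)$.

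Products over different sets $S$ are orthogonal, so $Eh_{ij}^2\ge1/C$. Further, $Ec_{ijb}^4\le KE\|e_{jb}\|^4/n^2\le K^2$, so $Eh_{ij}^4\le C$. Disjoint pairs are independent, and Chebyshev's inequality gives $\sum_{\mathcal P}h_{ij}^2/\sum_{\mathcal P}Eh_{ij}^2\to_P1$. Lemma 1, applied along subsequences, completes the proof. ∎

**Proof of Corollary 1.** We show more generally that a remainder $r_i$, determined within a tile, can be absorbed into $d_i$ if

$$
\sum_i\big(\|r_i\|^2/\sqrt n\big)^k\to_P0 .
\tag{9}
$$

Choose $\epsilon_N\to0$ such that the sum is at most $\epsilon_N$ with probability tending to one. Let $\tilde r_i$ equal $r_i$ on that event and zero otherwise. Independence across tiles is preserved. Since $\|E\tilde r_i\tilde r_i'\|_F\le E\|\tilde r_i\|^2$, Jensen's inequality gives $\sum_i(\|E\tilde r_i\tilde r_i'\|_F/\sqrt n)^k\le\epsilon_N$. Finally, $E(d+\tilde r)(d+\tilde r)'\preceq2Edd'+2E\tilde r\tilde r'$, so (2) is preserved.

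For the corollary take $r_i=\hat e_i-e_i$. The sum in (9) is $O_P(N^{1-k\delta})$. ∎

### A.2 Proofs of Propositions 1 and 2

We work in one tile, and bars denote averages over its units.

**Proof of Proposition 1.** (a) Take $e_i=M_\iota\varepsilon_i$, $d_i=-M_\iota\bar\varepsilon$ and $r_i=-M_\iota(X_i-\bar X)(\hat\beta-\beta)$. Assumption 1 holds because projections preserve the moment bound and $\operatorname{tr}(\Gamma_i\Gamma_j)\ge(n-1)/K^2$. Since $\|Ed_id_i'\|\le C/N$, we have $q_i\le C/N$. Also $E\|X_i\|^4\le Cn^2$, so the sum in (9) with $k=2$ is $O_P(Nn)\|\hat\beta-\beta\|^4=o_P(1)$.

(b) Write $\hat F\bar C^{-1}=F+W$, where $W=[\bar\varepsilon+\bar E\beta,\ \bar E]\bar C^{-1}$. Then $M_{\hat F}F=-M_{\hat F}W$, and $\hat e_i=e_i+d_i+r_i$ with

$$
e_i=M_F\varepsilon_i,\qquad d_i=-M_FW\lambda_i,
$$

$$
r_i=(P_F-P_{\hat F})(\varepsilon_i-W\lambda_i)-M_{\hat F}X_i(\hat\beta-\beta).
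$$

Assumption 1, the bound $q_i\le C/N$ and the slope term are handled as in (a).

Let $\eta=\|W\|/\sqrt n$. The Rosenthal inequality gives $E\|W\|_F^4\le C(n/N)^2$, so $\eta=O_P(N^{-1/2})$. For small $\eta$, the inverses of $(F+W)'(F+W)$ and $F'F$ differ by at most $C\eta/n$. Expanding the two projections gives, for every $z$,

$$
\|(P_{\hat F}-P_F)z\|\le Cn^{-1/2}\big(\eta\|F'z\|+\|W'z\|\big).
$$

For $z=W\lambda_i$ the right side is at most $C\eta^2\sqrt n$. For $z=\varepsilon_i$ we use

$$
E\|F'\varepsilon_i\|^4\le Cn^2,\qquad E\|W'\varepsilon_i\|^4\le C\{(n/N)^2+(n/N)^4\}.
$$

The second bound follows by splitting $W$ into the part independent of unit $i$ and the contribution of unit $i$. Altogether,

$$
\sum_i\|r_i\|^4/n=O_P\{(Nn)^{-1}+n/N^3\}+o_P(1),
$$

which is (9) with $k=2$. ∎

**Proof of Proposition 2.** Write $\lesssim$ for inequalities that hold up to factors $N^{o(1)}$. On the constraint sets,

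$$
(s-s_{it})^2\ \lesssim\ \ell_{it}(s)-\ell_{it}(s_{it})+\varepsilon_{it}(s-s_{it})\ \lesssim\ (s-s_{it})^2 .
\tag{10}
$$

Let $S^0$ and $\mathcal E$ be the matrices of $s_{it}$ and $\varepsilon_{it}$ for the reserved units. The matrix $S^0$ is eventually feasible, and $\hat S-S^0$ has rank $O(\log N)$. By (10),

$$
\|\hat S-S^0\|_F^2\lesssim\langle\mathcal E,\hat S-S^0\rangle\lesssim\|\mathcal E\|\,\|\hat S-S^0\|_F .
$$

Thus $\|\hat S-S^0\|_F^2\lesssim N+T$ on an event that depends only on the reserved units and has probability tending to one. We set $d_i=\hat e_i-e_i$ on this event and $d_i=0$ otherwise.

Let $g_i'$ be the rows of an orthonormal basis of the column space of $\Lambda$. By (5) and Chebyshev's inequality, the sum of $g_jg_j'$ over the randomly reserved units converges in probability to a positive multiple of $I$. We condition on a partition for which it is close to that limit. Then $s_i=S^{0\prime}\omega_i$ for a vector with $\|\omega_i\|^2\le C/N$.

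Put $s_i^*=\hat S'\omega_i$. Its entries are at most $\|\omega_i\|_1C_N\le CC_N$ in the nonlinear cases, so it is feasible in the second step. Moreover, $\|s_i^*-s_i\|^2\lesssim1+T/N$.

Let $P$ project on the row space of $\hat S$. Comparing $\hat s_i$ with $s_i^*$ in (10) gives

$$
\|\hat s_i-s_i\|^2\lesssim\|s_i^*-s_i\|^2+\|P\varepsilon_i\|\big(\|\hat s_i-s_i\|+\|s_i^*-s_i\|\big).
$$

Since $\varepsilon_i$ is independent of $P$, we have $E\|P\varepsilon_i\|^2\le C\log N$. The Lipschitz property now gives $E\|d_i\|^2\lesssim1+T/N$. Hence $q_i\lesssim T^{-1/2}+\sqrt T/N$, and (2) follows. ∎

### A.3 Proofs of Theorems 2 and 3

Let $P_0$ be the law under which the $u_{it}$ are i.i.d. $N(0,1)$. For a sequence $m$ with $|m_l|\le K^l$ and a partition into $B$ blocks, define

$$
V_B[m]=\frac1N\sum_{i<j}\ \sum_{S\neq\emptyset}m_{|S|}B^{-|S|/2}\prod_{b\in S}U_{ijb}.
$$

Its variance under $P_0$ converges to

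$$
v_B^2=\frac12\sum_{l=1}^B\binom BlB^{-l}m_l^2,
\qquad\text{and}\qquad
v_B^2\to v^2=\sum_{l\ge1}\frac{m_l^2}{2\,l!}\quad\text{as }B\to\infty .
$$

Let $\tilde V_B[m]$ be the same statistic computed from $\tilde u$.

**Proof of Theorem 2.** Pass to a subsequence along which $\delta_N$ and $N^{-2}\sum_{\mathcal P}E_0h_{ij}^2$ converge. Let $L$ be the likelihood ratio of $u$. It is bounded in $L^2(P_0)$ by Lemma 4, so the alternative is contiguous.

Split each of the $B$ blocks into $J$ sub-blocks. By Lemmas 3 and 4, $\log L$ is approximated in probability by $V_{BJ}-v_{BJ}^2/2$ as $J\to\infty$. By Lemma 1, $V_{BJ}$ and $N^{-1}\sum_{\mathcal P}h_{ij}$ are jointly asymptotically normal.

To find their covariance, note that distinct pairs of units are orthogonal. For one pair, the product $\prod_{b\in S}c_{ijb}$ is correlated with a product of sub-block covariances only if those sub-blocks meet exactly the blocks in $S$. The expectation then factorizes over $b$.

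Suppose that $l$ of the sub-blocks lie in block $b$, with innovations $u_i^{(1)},\dots,u_i^{(l)}$. The factor for block $b$ is

$$
n^{-1/2}(n/J)^{-l/2}\big\langle E_0\,e_{ib}\otimes u_i^{(1)}\otimes\dots\otimes u_i^{(l)},\ E_0\,e_{jb}\otimes u_j^{(1)}\otimes\dots\otimes u_j^{(l)}\big\rangle .
$$

By Bessel's inequality, each tensor has squared norm at most $Cn$. The factor is therefore $O(n^{(1-l)/2})$, and only $l=1$ matters. The sub-block covariances in block $b$ sum to $\sqrt J\,U_{ijb}$. So the covariance of the standardized sum with $V_{BJ}$ is $\delta_N+o(1)$, for every $J$.

Let $J\to\infty$ and use Theorem 1. Under the null, $(CD_k,\log L)$ has a bivariate normal limit with covariance $\lim\delta_N$. Le Cam's third lemma gives the result. ∎

**Proof of Theorem 3.** Let $\gamma^*_{ijb}$ be the average of $\mathcal I_{it}\mathcal I_{jt}\in[0,1]$ over block $b$, and let $\bar\gamma_{ij}$ be its average over all periods. Expanding $\bar\gamma_{ij}^{\,l}$ and removing the terms with repeated blocks gives

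$$
\Big|B^{-l}\sum_{|S|=l}\prod_{b\in S}\gamma^*_{ijb}-\frac{\bar\gamma_{ij}^{\,l}}{l!}\Big|\le\frac{l^2}{B\,l!}.
$$

Consequently,

$$
\operatorname{Cov}_0(\tilde V_B[m],\tilde V_B[m^0])=\sum_l\frac{\kappa_lm_lm_l^0}{2\,l!}+O(1/B)+o(1).
\tag{11}
$$

(a) Let $m^0_l=m_l$ for $l<k$ and $m_l^0=0$ otherwise. We construct a mixture $\mathbb Q$ of null models that satisfies the hypotheses of Lemma 3 with the sequence $m^0$.

For $k=1$, take $\mathbb Q=P_0$.

For $k=2$, take the law in Assumption 3 with $A=m_1(\iota\iota'-I)/N$. Its covariance matrix is $(1-a)I+a\iota\iota'$, where $a=m_1/(N\sqrt T)$. This is a mixture of models in $\mathcal M_2$ with Gaussian time effects, and Lemma 4 applies.

For $k=3$, take the law $\mathbb Q_r$ of Lemma 5, with $H$ an orthonormal basis of the loading space of $s$. Under $\mathbb Q_r$ we can write $u_t=\Theta f^*_t+\sqrt{1-a}\,\varepsilon_t$, where $f^*_t$ and $\varepsilon_t$ are standard normal. Given $\xi$ and $f^*$, this adds $r$ factors and a time effect to $s$. The Gram matrix of $[H,\xi/\sqrt N]$ tends to $I$, so the enlarged loading space satisfies (5). The added component is uniformly at most one with probability tending to one.

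Up to an event of vanishing probability, $\mathbb Q_r$ is thus a mixture of models in $\mathcal M_3$. A valid test has asymptotic level $\alpha$ under $\mathbb Q_r$ for each fixed $r$. Choose $r=r_N\to\infty$ so slowly that this property and the limits in Lemma 5 persist, and set $\mathbb Q=\mathbb Q_{r_N}$.

In all three cases, let $L_1$ and $L_{\mathbb Q}$ be the likelihood ratios of $y$ under the alternative and under $\mathbb Q$, relative to $P_0$. By Lemmas 1, 3 and 4 and by (11), their logarithms are jointly asymptotically normal under $P_0$. The variances are $\theta_1^2$ and $\theta_1^2-\theta_k^2$, and the covariance is $\theta_1^2-\theta_k^2$. Each mean is minus half the variance.

By Le Cam's third lemma, $\log(L_1/L_{\mathbb Q})$ converges to $N(-\theta_k^2/2,\theta_k^2)$ under $\mathbb Q$, and to $N(\theta_k^2/2,\theta_k^2)$ under the alternative. The Neyman–Pearson lemma gives the bound.

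(b) If $\theta_k=0$, the bound is $\alpha$ and there is nothing to gain; any of the valid tests below, with any weights, has $\delta_N\to0$. Suppose $\theta_k>0$.

For $k=1$ use $\tilde u$ itself. For $k=2$ use 2WFE residuals. For $k=3$ use the estimator of Proposition 2. In the probit model, take as residual $\tilde u_{it}$ evaluated at the estimated index. This is an inverse Mills ratio, which is 1-Lipschitz in the index. The error matrices have independent Gaussian or bounded entries, so their squared norms are $O_P(N+T)$. Theorem 1 and Propositions 1 and 2 give validity.

In each case $\gamma_{ijb}$ and $E_0c_{ijb}^2$ both equal $\gamma^*_{ijb}+o(1)$. With $w_l=m_lB^{-l/2}$, formula (6) becomes

$$
\delta_N=\Big(N^{-2}\sum_{\mathcal P}\sum_{|S|\ge k}m_{|S|}^2B^{-|S|}\prod_{b\in S}\gamma^*_{ijb}\Big)^{1/2}+o(1).
$$

The set $\mathcal P$ omits an arbitrarily small fraction of all pairs when $G$ is large and few units are reserved. By the calculation leading to (11), $\liminf\delta_N$ is then arbitrarily close to $\theta_k$ for large $B$. ∎

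### A.4 Auxiliary lemmas

**Lemma 1 (Central limit theorem).** *Let the units be independent. Let $g_{ij}$ be a sum of boundedly many terms of the form $w\prod_b(x_{ib}'x_{jb}/\sqrt{n_b})$, with bounded coefficients, nonempty products of bounded length, and $\min n_b\to\infty$. In each term, suppose that the $x_{ib}\in\mathbb R^{n_b}$ are functions of unit $i$, are independent over $b$, have mean zero, and satisfy $E(v'x_{ib})^4\le K\|v\|^4$. If $N^{-2}\sum_{i<j}Eg_{ij}^2\to\sigma^2$, then $N^{-1}\sum_{i<j}g_{ij}\to_dN(0,\sigma^2)$.*

*Proof.* Assume $\sigma>0$; otherwise the claim is immediate. Each $g_{ij}$ has conditional mean zero given either unit. For such sums, de Jong (1987, Theorem 2.1) gives asymptotic normality under two conditions. The terms involving any one unit must carry a vanishing share of the variance, and the standardized fourth moment must tend to 3.

The first condition holds because $Eg_{ij}^4\le C$. In the fourth moment, only configurations in which every unit appears at least twice contribute. Those with at most three units give $O(N^3)$. Two disjoint doubled pairs give $3\sigma^4N^4+o(N^4)$.

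Four-cycles remain. View $g_{ij}$ as an integral operator. Each of its terms is $w\prod_bn_b^{-1/2}$ times the inner product of $\otimes_bx_{ib}$ and $\otimes_bx_{jb}$, whose covariance matrices have bounded norm. So the operator norm is $o(1)$, while the Hilbert–Schmidt norm is bounded. A four-cycle is the trace of a product of four such operators and is therefore $o(1)$. Their total is $o(N^4)$. ∎

The class in Lemma 1 is closed under linear combinations, so the lemma also gives joint normality.

Call a symmetric matrix $A$ with zero diagonal *admissible with moments $m$* if

$$
\max|a_{ij}|\le C,\qquad \|A\|=o(\sqrt T),\qquad N^{-1}\sum_{i,j}a_{ij}^l\to m_l\quad\text{for all }l .
$$

**Lemma 2 (Shift).** *If the $u_t$ are i.i.d. $N(0,I+A/\sqrt T)$ with $A$ admissible with moments $m$, then $V_B[m]\to_dN(v_B^2,v_B^2)$.*

*Proof.* Put $R=I+A/\sqrt T$, and write $u_t=R^{1/2}z_t$ with standard normal $z_t$. Let $\Xi_b=n^{-1/2}\sum_{t\in b}(z_tz_t'-I)$. For $i\neq j$,

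$$
U_{ijb}=(\Xi_b)_{ij}+a_{ij}/\sqrt B+(Y_b)_{ij},\qquad Y_b=R^{1/2}\Xi_bR^{1/2}-\Xi_b .
$$

For symmetric $H$,

$$
\operatorname{Var}\operatorname{tr}(HY_b)=2\|R^{1/2}HR^{1/2}-H\|_F^2=o(1)\|H\|_F^2 .
$$

Thus the second-moment matrix of $((Y_b)_{ij})_{i<j}$ has norm $o(1)$.

Expand $\sum_{i<j}\prod_{b\in S}U_{ijb}$. Blocks are independent. The second moment of each resulting sum is therefore $\iota'(\mathsf C_1\circ\dots\circ\mathsf C_{|S|})\iota$, where the $\mathsf C_b$ are second-moment matrices indexed by pairs and have bounded diagonals. Schur's inequality for positive semidefinite matrices states that $\|\mathsf C\circ\mathsf C'\|\le\|\mathsf C\|\max_p\mathsf C'_{pp}$. Hence every sum containing a factor $Y$ has second moment $o(N^2)$.

A sum containing both $\Xi$ and $a$, but no $Y$, has orthogonal terms and second moment $O(\sum a_{ij}^2)=O(N)$. The sum containing only $a$ equals $NB^{-|S|/2}m_{|S|}/2+o(N)$. So $V_B[m]$ equals its value at $z$ plus $v_B^2+o_P(1)$. Apply Lemma 1. ∎

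**Lemma 3 (Likelihood expansion).** *Let $L$ be the likelihood ratio, relative to $P_0$, of a mixture of the laws in Lemma 2 over uniformly admissible matrices with moments $m$. Suppose that $\limsup E_0L^2\le e^{v^2}$. Let each $y_{it}$ be a function of $u_{it}$, and put $\tilde v_B^2=\operatorname{Var}_0\tilde V_B[m]$. Then, for every $\epsilon>0$,*

$$
\lim_{B\to\infty}\limsup_{N,T}P_0\Big(\big|\log E_0[L\mid y]-\tilde V_B[m]+\tilde v_B^2/2\big|>\epsilon\Big)=0 .
$$

*The choice $y=u$ gives the expansion of $L$ itself.*

*Proof.* Put $f_M(x)=\min\{M,e^{x-v_B^2/2}\}$. Expand the square, use Lemmas 1 and 2, and let $M\to\infty$. This gives

$$
\limsup_{M\to\infty}\ \limsup_{N,T}\ E_0\{L-f_M(V_B)\}^2\le e^{v^2}-2e^{v_B^2}+e^{v_B^2}=e^{v^2}-e^{v_B^2}.
\tag{12}
$$

The right side vanishes as $B\to\infty$. The same bound holds after taking conditional expectations given $y$.

Pass to a subsequence along which $\tilde v_B^2$ converges. Let $u^\circ$ be a conditionally independent copy of $u$ given $y$, and let $V_B^\circ$ be the corresponding statistic. Since $E_0u_{it}u^\circ_{it}=E_0u_{it}\tilde u_{it}=\mathcal I_{it}$, Lemma 1 gives

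$$
(V_B,V_B^\circ,\tilde V_B)\to_d(Z+\zeta,\ Z+\zeta^\circ,\ Z).
$$

Here $Z,\zeta,\zeta^\circ$ are independent centered normal variables, and $\zeta,\zeta^\circ$ have variance $v_B^2-\lim\tilde v_B^2$. Put $\tilde f_M(x)=Ef_M(x+\zeta)$. Then

$$
E_0\{E_0[f_M(V_B)\mid y]-\tilde f_M(\tilde V_B)\}^2
=E_0f_M(V_B)f_M(V_B^\circ)-2E_0f_M(V_B)\tilde f_M(\tilde V_B)+E_0\tilde f_M(\tilde V_B)^2\to0 .
$$

As $M\to\infty$, $\tilde f_M(x)$ converges locally uniformly to $\exp(x-\lim\tilde v_B^2/2)$. The variance of $\tilde V_B$ is bounded uniformly in $B$. We may therefore combine this with (12) and take logarithms. ∎

The last two lemmas use a standard Gaussian identity. For symmetric $\Delta,\Delta^\circ$ with norms below one, the likelihood ratios of $T$ draws from $N(0,I+\Delta)$ and $N(0,I+\Delta^\circ)$ satisfy

$$
E_0L_\Delta L_{\Delta^\circ}=\det(I-\Delta\Delta^\circ)^{-T/2}.
\tag{13}
$$

**Lemma 4 (Networks).** *Under Assumption 3, the matrices $\Pi A\Pi'$ are uniformly admissible and $E_0L^2\to e^{v^2}$.*

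*Proof.* Admissibility is immediate. Let $A^\pi=(a_{\pi(i)\pi(j)})$ for a uniform permutation $\pi$. By (13),

$$
E_0L^2=E\exp(Z+\rho),\qquad Z=\sum_{i<j}a_{ij}a^\pi_{ij},\qquad\rho=\sum_{l\ge2}\frac{\operatorname{tr}(AA^\pi)^l}{2l\,T^{l-1}} .
$$

*The remainder.* Since $\|AA^\pi\|\le K^2$, we have $|\rho|\le CN/T\le C$, and the terms with $l\ge3$ sum to $O(N/T^2)$. For $l=2$, consider $\sum|a_{ij}a^\pi_{jp}a_{pq}a^\pi_{qi}|$. Four distinct indices contribute at most $C(KN)^4/N^4$ in expectation. The cases $p=i$ and $q=j$ each contribute at most $K^2\sum|a_{ij}|E|a^\pi_{ij}|=O(1)$. Other coincidences give zero. Hence $\rho\to_P0$.

*Exponential moments.* Divide the indices into four equal parts. Every pair lies in one of the six unions of two parts. Reveal $\pi$ one index at a time along such a union. The increment of $\sum|a_{ij}a^\pi_{ij}|$ over pairs in the union lies in $[0,K^2]$. Its conditional mean is at most $3K^2/N$, since at least $N/3$ values are unused. Its conditional exponential moment of order $c$ is thus at most $1+3e^{cK^2}/N$. By Hölder's inequality, $Ee^{c|Z|}$ is bounded for every $c$.

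*Moments.* Expand $Z^r$, and group the $r$-tuples of pairs by the multigraph they form. Take a pattern with $p$ vertices and $c$ components. By the row-sum bound, the products of $|a_{ij}|$ over its tuples sum to $O(N^c)$. The expected absolute product of the $a^\pi_{ij}$ is $O(N^{c-p})$. The pattern therefore contributes $O(N^{2c-p})$, which vanishes unless every component is a single repeated pair.

If the components are repeated pairs with multiplicities $l_1,\dots,l_c$, the contribution converges to $\prod_i(m_{l_i}^2/2)$. Summing over the partitions of $\{1,\dots,r\}$ shows that the $l$th cumulant of $Z$ converges to $m_l^2/2$. The exponential bound now gives $Ee^{Z+\rho}\to\exp\sum_lm_l^2/(2\,l!)$. ∎

**Lemma 5 (Weak factors).** *Let $N\asymp T$ and $m_1,m_2\ge0$. Let $H$ have a fixed number of orthonormal columns whose span contains $\iota$. Let $\xi$ be an $N\times r$ matrix of independent random signs, conditioned on*

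$$
\|\xi'\xi/N-I\|_F\le N^{-2/5},\qquad\|H'\xi\|_F\le N^{1/10}.
$$

*Put*

$$
\Theta=\Big[\big(m_1/(N\sqrt T)\big)^{1/2}\iota,\ \ \big(m_2/(NTr)\big)^{1/4}\xi\Big],\qquad\Delta=\Theta\Theta'-aI,
$$

*where $a$ is the common squared norm of the rows of $\Theta$. Let $\mathbb Q_r$ be the mixture over $\xi$ of $T$ draws from $N(0,I+\Delta)$. If $r\to\infty$ sufficiently slowly, then $\mathbb Q_r$ satisfies the hypotheses of Lemma 3 with moments $(m_1,m_2,0,0,\dots)$.*

*Proof.* Fix a large $r$. By Markov's inequality, the conditioning event has probability tending to one. The off-diagonal entries of $A=\sqrt T\Delta$ are

$$
a_{ij}=m_1/N+(m_2/(Nr))^{1/2}\xi_i'\xi_j .
$$

On the conditioning event, $\|\iota'\xi\|^2\le N^{6/5}$ and $\|\xi'\xi\|_F^2=rN^2(1+o(1))$. It follows that $\max|a_{ij}|\to0$ and that the moments converge to $(m_1,m_2,0,\dots)$. Also $\|\Delta\|\le Cr^{-1/2}+o(1)$. This gives admissibility as $r\to\infty$ slowly.

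For the second moment, let $\xi^\circ$ be an independent copy of $\xi$. Put $\chi=\|\xi'\xi^\circ\|_F^2/N$, which converges in law to $\chi^2_{r^2}$. Direct calculation gives

$$
T\|\Theta'\Theta^\circ\|_F^2=m_1^2+(m_2/r)\chi+o(1),\qquad TNa^2\to m_2r,
$$

$$
\operatorname{tr}\Delta\Delta^\circ=\|\Theta'\Theta^\circ\|_F^2-Na^2 .
$$

Write $|\Delta|=(\Delta^2)^{1/2}$, so that $|\Delta|\preceq\Theta\Theta'+aI$. The absolute eigenvalues of $\Delta\Delta^\circ$ sum to at most

$$
\big\||\Delta|^{1/2}|\Delta^\circ|^{1/2}\big\|_F^2\le\omega:=\|\Theta'\Theta^\circ\|_F^2+3Na^2,
$$

and each is at most $1/2$. Therefore

$$
|\log\det(I-\Delta\Delta^\circ)|\le2\omega,\qquad|\log\det(I-\Delta\Delta^\circ)+\operatorname{tr}\Delta\Delta^\circ|\le\omega^2=O_P(T^{-2}).
$$

Random signs are sub-Gaussian, and $\|\xi\|^2\le2N$. Hence $Ee^{c\chi}\le C(1-4c)^{-r^2/2}$ for $c<1/4$. For $r>8m_2$, the variable $e^{T\omega}$ is thus bounded in $L^2$, and the right side of (13) is uniformly integrable. We obtain

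$$
E_0L^2\to e^{m_1^2/2}\,e^{-m_2r/2}\,(1-m_2/r)^{-r^2/2}.
$$

As $r\to\infty$, this tends to $\exp(m_1^2/2+m_2^2/4)$, which is $e^{v^2}$ for the stated moments. ∎
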